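\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\title[Tur\'an-type bounds in locally dense colourings]{Tur\'an-type bounds for unavoidable patterns in locally dense colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is an absolute constant $C$ such that the following holds for all $n$ and $t$. A $2$-coloured $K_n$ with minimum degree at least $n/4+Cn^{1-1/t}$ in both colours contains an induced $K_{t,t}$ in one of them, and minimum degree $Cn^{1-1/t}$ already forces either this or one further pattern on $4t$ vertices. This answers both parts of a problem of Gir\~ao and Munh\'a Correia, and improves their bound $n\geq\eps^{-Ct}$ to $n\geq (C/\eps)^t$. For $t\geq3$, the exponent $1-1/t$ is best possible whenever the K\H{o}v\'ari--S\'os--Tur\'an bound for $K_{t,t}$ is. We also prove unbalanced versions of both results which are unconditionally sharp for every $t\geq 3$.
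\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem finds a large monochromatic clique in every red/blue colouring of a large complete graph. If both colours are required to appear often, then some non-monochromatic patterns become unavoidable as well. Cutler and Mont\'agh~\cite{CM} confirmed a conjecture of Bollob\'as by showing that if each colour has at least $\eps n^2$ edges and $n$ is large, then there are $2t$ vertices on which one colour forms either a $K_t$ or two disjoint copies of $K_t$. Fox and Sudakov~\cite{FS} showed that $n\geq\eps^{-O(t)}$ is enough. Gir\~ao and Narayanan~\cite{GN} then proved the corresponding Tur\'an-type theorem: for fixed $t\geq3$, it suffices to have $C(t)n^{2-1/t}$ edges of each colour.

This paper concerns the minimum degree version of the question, which is due to Pegden and was first studied by Kam\v{c}ev and M\"uyesser~\cite{KM}. We define the relevant patterns with two parameters $s\geq t\geq2$. An \emph{induced $K_{t,s}$} in a given colour is a set of $t+s$ vertices on which the edges of that colour form exactly a $K_{t,s}$. Let $\mathcal P_{t,s}$ be the family of $2$-coloured complete graphs with a vertex partition $S\cup S'\cup T\cup T'$, where $|S|=|S'|=t$ and $|T|=|T'|=s$, such that
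\begin{itemize}
\item $S\cup S'$ is a clique in one colour and $T\cup T'$ is a clique in the other;
\item the edges from $S$ to $T$ and from $S'$ to $T'$ are red, while those from $S$ to $T'$ and from $S'$ to $T$ are blue.
\end{itemize}
A \emph{$(t,s)$-locally-unavoidable pattern} is an induced $K_{t,s}$ in either colour or a member of $\mathcal P_{t,s}$. For $s=t$ these are the \emph{$t$-locally-unavoidable patterns} of~\cite{GMC}.

Kam\v{c}ev and M\"uyesser proved that, for large $n$, minimum degree $n/4+\eps n$ in both colours forces an induced $K_{t,t}$, and minimum degree $\eps n$ forces a $t$-locally-unavoidable pattern. The colouring in $\mathcal P_{n/4,n/4}$ shows that $1/4$ cannot be lowered. Gir\~ao and Munh\'a Correia~\cite{GMC} showed that both statements hold once $n>\eps^{-Ct}$, for a large constant $C$. Equivalently, the term $\eps n$ can be replaced by $n^{1-1/(Ct)}$. To our knowledge, these are the best bounds to date. They asked whether $C(t)n^{1-1/t}$ suffices in each of the two statements.\footnote{The problem in \cite[Section 5]{GMC} is printed with $n^{2-1/t}$, which exceeds every degree. We read it as $n^{1-1/t}$, the degree that corresponds to $n^{2-1/t}$ edges.}

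We answer both questions affirmatively, with constants that do not depend on $t$.

\begin{theorem}\label{thm:1}
Let $s\geq t\geq2$. Every $2$-coloured $K_n$ with minimum degree at least $n/4+2^{50s/t}n^{1-1/t}$ in both colours contains an induced $K_{t,s}$ in some colour.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:2}
There is an absolute constant $C$ such that, for all $s\geq t\geq2$, every $2$-coloured $K_n$ with minimum degree at least $C^{s/t}n^{1-1/t}$ in both colours contains a $(t,s)$-locally-unavoidable pattern.
\end{theorem}

Taking $s=t$, we see that both theorems of~\cite{GMC} hold as soon as $n\geq(C/\eps)^t$, throughout the range of $\eps$ and $t$.

To discuss sharpness, let $f(n;t,s)$ be the largest $d$ for which some $2$-coloured $K_n$ with minimum degree at least $d$ in both colours has no induced $K_{t,s}$ in either colour. Define $g(n;t,s)$ in the same way, forbidding all $(t,s)$-locally-unavoidable patterns. Let $\ex^*(n;t,s)$ be the largest number of edges in an $n$-vertex graph with no $K_t$ and no induced $K_{t,s}$. This is an induced Tur\'an number in the sense of Loh, Tait, Timmons and Zhou~\cite{LTTZ}.

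\begin{theorem}\label{thm:3}
Fix $s\geq t\geq2$ and let $n\to\infty$.
\begin{enumerate}[(i)]
\item $g(n;t,s)=\Omega(\ex(n,K_{t,s})/n)$.
\item If $t\geq3$, then $f(n;t,s)-n/4=\Omega(\ex(n,K_{t,s})/n)$.
\item If $t\geq3$, then $f(n;t,t)-n/4=\Theta(\ex^*(n;t,t)/n)$. Moreover, $f(n;2,2)=n/4+O(1)$.
\end{enumerate}
\end{theorem}

The bound $\ex(n,K_{t,s})=O(n^{2-1/t})$ of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} is conjectured to be tight for all $s\geq t$. This is known when $s>(t-1)!$ (see~\cite{ARS,Brown}), and when $s$ is at least a suitable exponential function of $t$ (see~\cite{Bukh}). In all of these cases we obtain
\[
g(n;t,s)=\Theta(n^{1-1/t})\qquad\text{and, if $t\geq3$,}\qquad f(n;t,s)=\frac n4+\Theta(n^{1-1/t}).
\]
They include $s=t=2$ and $s=t=3$. For $s=t\geq4$, our matching lower bounds are conditional on the conjecture.

Theorem~\ref{thm:1} follows from a partition of the vertices into an almost blue set and an almost red set. Chudnovsky and Seymour~\cite{CS} proved that such a partition exists with the red clique number of the first set and the blue clique number of the second bounded in terms of $s$. Combined with~\cite{LTTZ}, their theorem would give Theorem~\ref{thm:1} with an unspecified constant $C(t,s)$. We give a short direct argument which makes the constant uniform. For Theorem~\ref{thm:2} we have to understand the edges between the two sets. As in~\cite{KM}, we compare a vertex of smallest degree with the others. The main new step is Lemma~\ref{lem:sparse}, which finds a pattern in a sparse bipartite graph at the K\H{o}v\'ari--S\'os--Tur\'an density, losing only a constant factor that is independent of $t$.

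\section{Preliminaries}

\subsection{Notation}
All colourings are red/blue colourings of the edges of $K_n$. We write $d_r(v,X)$ for the number of red neighbours of $v$ in $X$ and $e_r(X)$ for the number of red edges inside $X$. For non-empty $X$, we put $\rho_r(X)=2e_r(X)/|X|^2$. The same notation with subscript $b$ refers to blue. We say that $X$ is \emph{red to} $Y$ if all edges between them are red, and similarly for blue. Logarithms are to base $2$.

\subsection{Standard tools}
We use Ramsey's theorem in the form that any $4^s$ vertices contain a monochromatic $K_s$. We also need a version of dependent random choice (see~\cite{drc}), and we include the usual proof.

\begin{lemma}\label{lem:drc}
Let $0<\alpha\leq1$ and let $a,m,h,p$ be positive integers. Suppose that a bipartite graph with parts $X,Y$ has at least $\alpha|X||Y|$ edges, and that
\[
\alpha^p|X|\geq2a\qquad\text{and}\qquad\alpha^h|Y|\geq m(3a)^{h/p}.
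\]
Then $X$ has a subset of size $a$ in which any $h$ vertices have at least $m$ common neighbours.
\end{lemma}

\begin{proof}
Keep only the $x=\lceil2a\alpha^{-p}\rceil\leq3a\alpha^{-p}$ vertices of largest degree in $X$. The density is still at least $\alpha$. Choose $p$ vertices of $Y$ independently and uniformly at random, and let $X'$ be their common neighbourhood. By convexity, $\mathbb E|X'|\geq\alpha^px\geq2a$. The expected number of $h$-subsets of $X'$ with fewer than $m$ common neighbours is at most
\[
x^h\Big(\frac m{|Y|}\Big)^p\leq(3a)^h\Big(\frac{m}{\alpha^h|Y|}\Big)^p\leq1.
\]
So, for some outcome, deleting a vertex from each such subset leaves at least $2a-1\geq a$ vertices.
\end{proof}

The next lemma follows an argument from~\cite[Section 2]{LTTZ}. It also holds with the colours exchanged.

\begin{lemma}\label{lem:induced}
Suppose that a colouring has no induced red $K_{t,s}$. Let $m$ be a positive integer and let $X$ be a non-empty set in which any $m$ vertices contain a blue $K_s$. Then $\rho_r(X)<(3m^2/|X|)^{1/t}$.
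\end{lemma}

\begin{proof}
Suppose not. Apply Lemma~\ref{lem:drc} to the red edges between two copies of $X$, with $\alpha=\rho_r(X)$, $a=m$ and $h=p=t$. We get $m$ vertices, any $t$ of which have at least $m$ common red neighbours in $X$. These $m$ vertices contain a blue $K_t$, and its common red neighbourhood contains a blue $K_s$. Together they form an induced red $K_{t,s}$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}

The following partition is used in the proofs of all three theorems.

\begin{lemma}\label{lem:split}
Let $s\geq t\geq2$, and suppose that a colouring has no induced $K_{t,s}$ in either colour. Then its vertex set has a partition $A\cup B$ such that, for all non-empty $X\subseteq A$ and $Y\subseteq B$,
\[
\rho_r(X)<\Big(\frac{2^{50s}}{|X|}\Big)^{1/t}\qquad\text{and}\qquad\rho_b(Y)<\Big(\frac{2^{50s}}{|Y|}\Big)^{1/t}.
\]
\end{lemma}

\begin{proof}
Call a set \emph{reddish} if it contains no blue $K_s$, and let $N=2^{8s}$. Suppose that $P$ and $Q$ are disjoint reddish sets of size $N$. By Ramsey's theorem, any $2\cdot4^s$ vertices of $P\cup Q$ contain a red $K_s$, so Lemma~\ref{lem:induced} gives
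\[
\rho_b(P\cup Q)<(6\cdot2^{-4s})^{1/t}\leq1/4.
\]
Hence at least half of the $N^2$ edges between $P$ and $Q$ are red.

Let $A$ be a largest set with no reddish subset of size $2N$, and let $B$ be its complement. Take a maximal family of disjoint reddish $N$-subsets of $A$, and let $Z$ be their union. If the family has $\ell\geq2$ members, then $\rho_r(Z)\geq(\ell-1)/(2\ell)\geq1/4$ by the previous paragraph. Any $2N$ vertices of $Z$ contain a blue $K_s$, so Lemma~\ref{lem:induced} shows that
\[
|Z|<12\cdot4^tN^2\leq2^{20s}.
\]
The bound $|Z|<2^{20s}$ clearly also holds if $\ell\leq1$.

Suppose that some $Q\subseteq B$ of size $2^{20s}$ contains no red $K_s$. A reddish subset of $(A\setminus Z)\cup Q$ has fewer than $N$ vertices in $A\setminus Z$, by the maximality of the family. It has fewer than $4^s\leq N$ vertices in $Q$, by Ramsey's theorem. So $(A\setminus Z)\cup Q$ has no reddish subset of size $2N$. It is larger than $A$, which is a contradiction.

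Thus any $2^{20s}$ vertices of $B$ contain a red $K_s$, and any $2^{20s}$ vertices of $A$ contain a blue $K_s$. The result now follows from Lemma~\ref{lem:induced} with $m=2^{20s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Suppose that a colouring has minimum degree at least $d$ in both colours and no induced $K_{t,s}$, and take $A,B$ from Lemma~\ref{lem:split}. Add up the red degrees of the vertices in $A$ and the blue degrees of the vertices in $B$. Every edge between $A$ and $B$ is counted exactly once, so
\begin{equation}\label{eq:count}
dn\leq|A||B|+2e_r(A)+2e_b(B)\leq n^2/4+2e_r(A)+2e_b(B).
\end{equation}
Moreover,
\[
2e_r(A)+2e_b(B)<2^{50s/t}\big(|A|^{2-1/t}+|B|^{2-1/t}\big)\leq2^{50s/t}n^{2-1/t}.
\]
Hence $d<n/4+2^{50s/t}n^{1-1/t}$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

Let $C\geq10^4$ be a sufficiently large absolute constant. Throughout this section, suppose for a contradiction that a colouring has minimum degree at least $C^{s/t}n^{1-1/t}$ in both colours and contains no $(t,s)$-locally-unavoidable pattern. Fix a partition $A\cup B$ as in Lemma~\ref{lem:split}. Our assumptions are unchanged if we exchange the two colours and also exchange $A$ and $B$, so each statement below has a mirror image.

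Put $q=n^{1/t}$ and $\delta=C^{s/t}/(100q)$, so that the minimum degree in each colour is at least $100\delta n$. In particular, $1/q\leq\delta<1$ and $q\geq2$. We use the parameters
\[
M=2^{70s},\qquad p=\Big\lfloor\frac t2\Big\rfloor,\qquad k=\Big\lfloor\frac t{\log q}\Big\rfloor,\qquad\eta=\frac{k+1}{100t},\qquad L=M\eta^{-t}.
\]
Note that $0\leq k\leq t$, that $q^k\leq2^t$, that $\eta\leq0.015$, and that $1/\eta\leq100\min\{t,\log q\}$. The size of $C$ is needed only to ensure that
\begin{equation}\label{eq:par}
\delta^tn\geq M^{13}\qquad\text{and}\qquad\delta n\geq L^4\delta^{-p}.
\end{equation}
The first inequality holds because $\delta^tn=C^s/100^t$. For the second, we have
\[
\delta^{p+1}n=(C^{s/t}/100)^{p+1}q^{t-1-p}\geq C^{s/4}q^{t-1-p}.
\]
Also $\eta^{-4t}\leq c^tq^{t-1-p}$ for some absolute constant $c\geq1$. Indeed, if $t=2$ then $1/\eta\leq200$, while if $t\geq3$ then $t-1-p\geq t/4$ and $(100\log q)^4=O(q^{1/4})$. So any $C$ with $C^{1/4}\geq2^{280}c$ gives both inequalities.

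We begin with three simple lemmas. The first implies, in particular, that any $M$ vertices of $A$ contain a blue $K_{4s}$ and any $M$ vertices of $B$ contain a red $K_{4s}$. We use these two facts without further comment.

\begin{lemma}\label{lem:cliques}
Among any $M$ pairwise disjoint blue cliques in $A$, each of size one or two, there are $4s$ whose union is a blue clique.
\end{lemma}

\begin{proof}
Consider any $m\geq2^{60s}$ of the cliques, with union $X$. By Lemma~\ref{lem:split}, $2e_r(X)\leq2^{-10}(2m)^2\leq m^2/4$. So one of them sends red edges to at most $m/4$ of the others. Select it and discard those others, which leaves at least $m/2$ cliques to choose from. As $2^{-4s}M\geq2^{60s}$, we can do this $4s$ times.
\end{proof}

The next lemma explains the choice of $k$: we can afford to intersect $t+2k$ sets of density $\delta$, rather than just $t$.

\begin{lemma}\label{lem:common}
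Let $\eps\geq\delta$ and $t\leq h\leq t+2k$. Let $(Y_i)_{i\in I}$ be sets of at least $\eps n$ vertices each, where $|I|\geq2M\eps^{-p}$. Then there is $J\subseteq I$ of size $M$ such that any $h$ of the sets $(Y_i)_{i\in J}$ have at least $M^2$ vertices in common.
\end{lemma}

\begin{proof}
We have $h/p\leq9$, and so, by \eqref{eq:par},
\[
\eps^hn\geq\delta^tn\cdot q^{-2k}\geq4^{-t}M^{13}\geq M^2(3M)^{h/p}.
\]
Apply Lemma~\ref{lem:drc} to the incidence graph between $I$ and $V(K_n)$, with $\alpha=\eps$, $a=M$ and $m=M^2$.
\end{proof}

\begin{lemma}\label{lem:finish}
Let $S,S'\subseteq A$ be disjoint sets of size $t$ whose union is a blue clique. Let $T\subseteq B$ be a red clique of size $2s$ which is red to $S$ and blue to $S'$. Then fewer than $4^sM$ vertices of $B$ are blue to $S$ and red to $S'$.
\end{lemma}

\begin{proof}
Suppose that there are at least $4^sM$ such vertices. None of them lies in $T$. By the pigeonhole principle, $M$ of them have the same red neighbourhood in $T$, and these contain a red clique $T'$ of size $s$. Some $T_0\subseteq T$ of size $s$ is joined to $T'$ in a single colour. If this colour is blue, then $T_0\cup T'$ contains an induced blue $K_{t,s}$. If it is red, then $S,S',T_0,T'$ form a member of $\mathcal P_{t,s}$. Both are contradictions.
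\end{proof}

We now come to the main step. It says that the red edges from a large subset of $A$ to $B$ cannot be spread thinly.

\begin{lemma}\label{lem:sparse}
Let $\eps\geq2\delta$, and let $U\subseteq A$ satisfy $|U|\geq L^2\eps^{-p}$. Suppose that $W\subseteq B$ and $d_r(w,U)\leq\eta|U|$ for all $w\in W$. Then $d_r(u,W)<\eps n$ for some $u\in U$.
\end{lemma}

\begin{proof}
Suppose that $d_r(u,W)\geq\eps n$ for all $u\in U$. Then $\eps\leq1$, so $|U|\geq L$, and Lemma~\ref{lem:split} gives $\rho_r(U)\leq\eta$. Let $h=t+2k\leq3t$.

By Lemma~\ref{lem:common}, any subset of $U$ of size at least $|U|/2$ contains a blue clique of size $h$ with at least $M^2$ common red neighbours in $W$. These neighbours contain a red clique of size $4s$. We can therefore greedily choose disjoint blue cliques $S_1,\dots,S_\ell\subseteq U$ of size $h$ which cover at least half of $U$, together with red cliques $T_1,\dots,T_\ell\subseteq W$ of size $4s$, such that $S_i$ is red to $T_i$. The sets $T_i$ need not be disjoint. Let
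\[
W_i=\{w\in W: d_r(w,S_i)\leq k\}.
\]

\begin{claim*}
For some $i$, at least half of the vertices $u\in U$ satisfy
\[
u\notin S_i,\qquad d_r(u,T_i)\leq2s,\qquad d_r(u,S_i)\leq k\qquad\text{and}\qquad d_r(u,W_i)\geq\eps n/2.
\]
\end{claim*}

\begin{proof}
Choose $i\in\{1,\dots,\ell\}$ and $u\in U$ independently and uniformly at random. Any fixed vertex of $U$ lies in $S_i$ with probability at most $1/\ell\leq2h/|U|$. We bound the probability that each condition fails, using Markov's inequality for the last three.

The first fails with probability $h/|U|\leq0.01$. Since $T_i\subseteq W$, we have $\mathbb E\,d_r(u,T_i)\leq4s\eta$, so the second fails with probability at most $2\eta\leq0.03$. Next, $\mathbb E\,d_r(u,S_i)\leq2h\rho_r(U)\leq2h\eta$, so the third fails with probability at most $2h\eta/(k+1)\leq0.06$.

Finally, for each fixed $w\in W$ we have $\mathbb E\,d_r(w,S_i)\leq(2h/|U|)\,d_r(w,U)\leq2h\eta$, and so $\mathbb P(w\notin W_i)\leq0.06$. Hence, for each fixed $u$, the probability that more than half of its red neighbours in $W$ lie outside $W_i$ is at most $0.12$. This bounds the probability that the fourth condition fails. The four bounds add up to less than $1/2$.
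\end{proof}

Fix such an $i$. Since $|S_i\cup T_i|\leq7s$, there is a set $U'$ of vertices as in the claim which all have the same red neighbourhood in $S_i\cup T_i$, with
\[
|U'|\geq2^{-7s-1}|U|\geq2M(\eps/2)^{-p}.
\]
Thus $U'$ is blue to some $S^*\subseteq S_i$ of size $t+k$ and to some $T\subseteq T_i$ of size $2s$. Apply Lemma~\ref{lem:common}, with $\eps/2$ and $t$ in place of $\eps$ and $h$, to the red neighbourhoods in $W_i$ of the vertices of $U'$. This gives a blue clique $S'\subseteq U'$ of size $t$ with at least $M^2$ common red neighbours in $W_i$.

Each of these neighbours has at least $t$ blue neighbours in $S^*$, by the definition of $W_i$. So some $S\subseteq S^*$ of size $t$ is blue to at least $2^{-2t}M^2\geq4^sM$ of them. The sets $S,S',T$ contradict Lemma~\ref{lem:finish}.
\end{proof}

Next we set aside the vertices with many edges of the wrong colour inside their own part. Let
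\[
A_0=\{u\in A:d_r(u,A)\geq\delta n\}\qquad\text{and}\qquad B_0=\{v\in B:d_b(v,B)\geq\delta n\}.
\]
If $|A_0|\geq2M\delta^{-p}$, then Lemma~\ref{lem:common} gives a blue $K_t$ with at least $M^2$ common red neighbours in $A$, and hence an induced red $K_{t,s}$. By \eqref{eq:par} and symmetry, it follows that $|A_0|,|B_0|<\delta n$.

For $u\in A$, let $N(u)$ be its red neighbourhood in $B$. For $v\in B$, let $N(v)$ be its blue neighbourhood in $A$. Then
\begin{equation}\label{eq:deg}
|N(x)|\geq99\delta n\qquad\text{for all }x\notin A_0\cup B_0.
\end{equation}
Some vertex lies outside $A_0\cup B_0$, so by \eqref{eq:deg} one of $A,B$ has at least $99\delta n$ vertices. This part contains a vertex outside $A_0\cup B_0$, and so in fact $|A|,|B|\geq99\delta n$.

\begin{lemma}\label{lem:minimal}
There is $u\in A\setminus A_0$ such that all but at most $4\delta n$ vertices $u'\in A$ satisfy $|N(u)\setminus N(u')|\leq|N(u)|/4$.
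\end{lemma}

\begin{proof}
Suppose not. We choose $\lceil\delta n\rceil$ disjoint blue edges $u_iu_i'$ in $A\setminus A_0$ one at a time. At each step, fewer than $2\delta n$ vertices have been used. Let $u_i$ be an unused vertex of $A\setminus A_0$ with $|N(u_i)|$ as small as possible. More than $4\delta n$ vertices $u'\in A$ satisfy $|N(u_i)\setminus N(u')|>|N(u_i)|/4$. So one of them is unused, lies outside $A_0$, and is not a red neighbour of $u_i$. Call it $u_i'$, and put
\[
F_i=N(u_i)\setminus N(u_i')\qquad\text{and}\qquad F_i'=N(u_i')\setminus N(u_i).
\]
By the choice of $u_i$ we have $|N(u_i')|\geq|N(u_i)|$, and therefore $|F_i'|\geq|F_i|>|N(u_i)|/4$.

By \eqref{eq:deg}, each $|N(u_i)|$ lies in $[2^{j+3}\delta n,2^{j+4}\delta n)$ for some integer $j\geq1$. Since $\sum_{j\geq1}2^{-j}=1$, there is a value of $j$ which occurs for a set $I$ of at least $2^{-j}\delta n$ indices. Let $\eps=2^j\delta$, so that $2\delta\leq\eps\leq1$. By \eqref{eq:par} and $p\geq1$, we have $|I|\geq L^4\eps^{-p}$. For all $i\in I$,
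\[
|N(u_i)|\leq16\eps n\qquad\text{and}\qquad|F_i|,|F_i'|\geq2\eps n.
\]

Let $U=\{u_i:i\in I\}$ and $W=\{w\in B:d_r(w,U)>\eta|U|/2\}$. Counting the red edges between $U$ and $W$ gives $|W|\leq32\eps n/\eta$. Let $U'$ consist of the vertices $u\in U$ with $|N(u)\setminus W|\geq\eps n$. If $|U'|\geq|U|/2$, then $U'$ and $B\setminus W$ contradict Lemma~\ref{lem:sparse}. So the set $I_1=\{i\in I:u_i\notin U'\}$ has size at least $|I|/2$, and every $i\in I_1$ satisfies
\[
|F_i\cap W|\geq\eps n\geq\alpha|W|,\qquad\text{where }\alpha=\eta/32.
\]

Note that $\alpha^t\geq1/L$, and that $|W|\geq\eps n\geq L^4\eps^{-p}$ by \eqref{eq:par}. Hence, with $a=\lceil2M\eps^{-p}\rceil\leq3L\eps^{-p}$,
\[
\alpha^t|I_1|\geq L^3\eps^{-p}/2\geq2a\qquad\text{and}\qquad\alpha^t|W|\geq L^3\eps^{-p}\geq3aM.
\]
We may thus apply Lemma~\ref{lem:drc} to the incidence graph of the sets $(F_i\cap W)_{i\in I_1}$, with $m=M$ and with both exponents equal to $t$. It gives $I_2\subseteq I_1$ of size $a$ such that any $t$ of the sets $(F_i)_{i\in I_2}$ have at least $M$ vertices in common. By Lemma~\ref{lem:common}, there is $I_3\subseteq I_2$ of size $M$ such that any $t$ of the sets $(F_i')_{i\in I_3}$ have at least $M^2$ vertices in common. By Lemma~\ref{lem:cliques}, there is $J\subseteq I_3$ of size $t$ such that $S=\{u_i:i\in J\}$ and $S'=\{u_i':i\in J\}$ together form a blue clique.

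Now $\bigcap_{i\in J}F_i$ is red to $S$ and blue to $S'$, and it contains a red clique $T$ of size $2s$. On the other hand, $\bigcap_{i\in J}F_i'$ is blue to $S$ and red to $S'$, and it has at least $M^2\geq4^sM$ vertices. This contradicts Lemma~\ref{lem:finish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $u\in A\setminus A_0$ be given by Lemma~\ref{lem:minimal}, and let $v\in B\setminus B_0$ be given by its mirror image. Consider the edges between $N(v)\subseteq A$ and $N(u)\subseteq B$. By \eqref{eq:deg}, we have $4\delta n\leq|N(v)|/4$. So at least three quarters of the vertices of $N(v)$ are each red to at least three quarters of $N(u)$. Thus at least $9/16$ of these edges are red. By symmetry, at least $9/16$ of them are blue, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}

The constructions below adapt those in~\cite{GN} and~\cite{GMC}. We first convert a bound on the number of edges into a bound on the minimum degree.

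\begin{lemma}\label{lem:mindeg}
Let $n$ be large and $D\geq n^{1/3}$. Let $\mathcal G$ be a class of graphs which is closed under disjoint unions and induced subgraphs, and which contains an $n$-vertex graph with at least $Dn$ edges. Then, for each integer $N$ with $n/5\leq N\leq n$, it contains an $N$-vertex graph with minimum degree at least $D/20$.
\end{lemma}

\begin{proof}
Repeatedly deleting vertices of degree less than $D$ leaves a non-empty graph of minimum degree at least $D$. Take disjoint copies of it so as to have between $n$ and $2n$ vertices in total, and choose $N$ of these uniformly at random. The number of chosen neighbours of a given vertex is hypergeometric with mean at least $D/10$. By Chernoff's bound~\cite[Theorem 2.10]{JLR}, it is less than $D/20$ with probability at most $e^{-D/80}$. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
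Recall that $\ex(n,K_{t,s})\geq\ex(n,C_4)=\Omega(n^{3/2})$, and that every graph has a bipartite subgraph with at least half of its edges.

\smallskip\noindent\emph{Part (i).}
Let $D=\ex(n,K_{t,s})/(2n)$. By Lemma~\ref{lem:mindeg}, there are vertex-disjoint bipartite $K_{t,s}$-free graphs $H_1,H_2$ on $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ vertices with minimum degree at least $D/20$. Let $A,B$ be the sides of $H=H_1\cup H_2$. Make $A$ a blue clique and $B$ a red clique, and colour an edge between them red exactly when it belongs to $H$. Each vertex of $H_i$ has at least $D/20$ red neighbours in $H_i$, and at least $D/20$ blue neighbours on the opposite side of $H_{3-i}$.

Every blue edge has an end in $A$, so no two disjoint blue edges are red to each other. Hence there is no induced red $K_{t,s}$, and similarly there is no blue one. In a member of $\mathcal P_{t,s}$, each vertex of the blue clique is blue to both ends of some red edge. No vertex of $B$ has this property, so in any copy the blue clique lies in $A$. Likewise, the red clique lies in $B$. The copy then contains a $K_{t,s}$ of $H$, which is impossible.

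\smallskip\noindent\emph{Lower bounds in (ii) and (iii).}
Let $t\geq3$ and $D=\ex^*(n;t,s)/n$. Bipartite graphs have no $K_t$, so $D\geq\ex(n,K_{t,s})/(2n)$. It is therefore enough to show that $f(n;t,s)\geq\lfloor n/4\rfloor+D/20$.

Split the vertices as equally as possible into $A_1,A_2,B_1,B_2$, and put $A=A_1\cup A_2$ and $B=B_1\cup B_2$. Colour the edges from $A_i$ to $B_j$ red if $i=j$, and blue otherwise. Using Lemma~\ref{lem:mindeg}, place on each of the four parts a graph of minimum degree at least $D/20$ with no $K_t$ and no induced $K_{t,s}$. Inside $A$, colour the edges of these graphs red and all other edges blue. Inside $B$, do the opposite. Every vertex has degree at least $\lfloor n/4\rfloor+D/20$ in one colour, and at least $2\lfloor n/4\rfloor\geq\lfloor n/4\rfloor+D/20$ in the other.

Suppose that $X$ and $Y$, in some order, are the sides of an induced red $K_{t,s}$. They do not both lie in $A$, so we may assume that $X$ meets $B_1$. Then $X\cap A\subseteq A_2$ and $Y\cap A\subseteq A_1$. Since $A_1$ is blue to $A_2$, one of $X,Y$ lies entirely in $B$. But $B$ contains no blue $K_t$, a contradiction. An induced blue $K_{t,s}$ is excluded in the same way. For $t=2$, the same construction with four empty graphs gives $f(n;2,2)\geq\lfloor n/4\rfloor$.

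\smallskip\noindent\emph{Upper bounds in (iii).}
Let $s=t\geq2$, take a colouring with no induced $K_{t,t}$ in either colour, and let $A,B$ be as in Lemma~\ref{lem:split}. Let $X$ be the union of a maximal family of disjoint red copies of $K_t$ in $A$. Any two of these copies are joined by a red edge, since otherwise they would form an induced blue $K_{t,t}$. So either $|X|\leq t$ or $\rho_r(X)\geq1/(2t^2)$, and in both cases $|X|=O(1)$ by Lemma~\ref{lem:split}. The red graph on $A\setminus X$ has no $K_t$ and no induced $K_{t,t}$. Hence $e_r(A)\leq\ex^*(n;t,t)+O(n)$, and the same bound holds for $e_b(B)$. By \eqref{eq:count},
\[
f(n;t,t)\leq n/4+4\ex^*(n;t,t)/n+O(1).
\]
This proves both assertions, as $\ex^*(n;2,2)=0$ and $\ex^*(n;t,t)=\Omega(n^{3/2})$ for $t\geq3$.
\end{proof}

\section{Concluding remarks}

For $s=t\geq4$, we have not determined the order of $f(n;t,t)-n/4$ or of $g(n;t,t)$ as a power of $n$. The probabilistic bound $\ex(n,K_{t,t})=\Omega(n^{2-2/(t+1)})$ places both quantities between $\Omega(n^{1-2/(t+1)})$ and $O(n^{1-1/t})$. By Theorem~\ref{thm:3}, any improvement in the order of either upper bound would disprove the conjecture that $\ex(n,K_{t,t})=\Theta(n^{2-1/t})$.

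Lemma~\ref{lem:split} shows that a colouring with no induced $K_{t,t}$ can be turned into a red clique and a blue clique, joined arbitrarily, by recolouring $O(n^{2-1/t})$ edges. It would be interesting to have a similar stability result for Theorem~\ref{thm:2}. Call a colouring a \emph{threshold colouring} if its vertices can be ordered so that each one is joined to all earlier ones in a single colour. Such colourings contain no locally-unavoidable pattern.

\begin{problem}
Can every $2$-coloured $K_n$ with no $t$-locally-unavoidable pattern be turned into a threshold colouring by recolouring $O(n^{2-1/t})$ edges?
\end{problem}

\end{document}
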